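\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\finv}{{\rm finv}}
\newcommand{\cont}{{\rm cont}}
\newcommand{\ecol}{e_{\rm col}}
\newcommand{\esw}{e_{\rm sw}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Edge Isoperimetry on Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge-isoperimetric problem for the reflection Cayley graph of
$\ZZ_r\wr S_n$ is solved for sets of size $a\,r^m m!$, where $m<n$ and
$1\le a\le r(m+1)$, and asymptotically for other sizes. It follows that
every subgroup $G(r,p,k)$ is an optimal subset of the complex reflection
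group $G(r,p,n)$.
\end{abstract}


\maketitle

\section{Introduction}

The edge-isoperimetric problem for a graph asks for the least number of
edges leaving a set of a given size. In the hypercube, and in other
products of complete graphs, initial segments of a lexicographic order are
optimal~\cite{Harper, Lindsey}. Ben Efraim conjectured that this is also
true in the Cayley graph of $S_n$ generated by all transpositions;
see~\cite{EFF1, EFF2}. The eigenvalues computed by Diaconis and
Shahshahani~\cite{DS} confirm the conjecture for sizes divisible by $(n-1)!$.
Ellis, Filmus and Friedgut~\cite{EFF2} confirmed it for size $(n-t)!$,
provided that $n$ is large in terms of $t$.

This paper treats the problem for the wreath product
$G(r,n):=\ZZ_r\wr S_n$, generated by all its reflections. We prove a family
of quadratic bounds on the number of edges spanned by a set, none of which
depends on $n$. They show that lexicographic segments are optimal at every
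size $a\,r^m m!$ with $m<n$ and $1\le a\le r(m+1)$, with no largeness
assumption on any parameter. Other optimal sets appear for $r\ge 2$, among
them the reflection subgroups $G(r,p,k)$. Thus, for example, $B_k$ is optimal
in $B_n$ and $D_k$ is optimal in $D_n$, for all $k\le n$. At the remaining
sizes we determine the maximal number of spanned edges only up to a factor
$1+O(1/m)$; in particular, the full conjecture of Ben Efraim is not proved here.

\medskip

Section~\ref{s.prelim} describes the graph and its smallest eigenvalues.
The edges of lexicographic segments are counted in Section~\ref{s.lex}.
The main inequality is proved in Section~\ref{s.main}, and optimal sets are
deduced from it in Section~\ref{s.optimal}. Some questions are collected in
Section~\ref{s.final}.

\section{Preliminaries}\label{s.prelim}

Fix a positive integer $r$. A {\em letter} is a pair
$(c,v)\in\ZZ_r\times[n]$, with {\em color} $c$ and {\em value} $v$.
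An element of $G(r,n)$ is a word $\pi=(\pi_1,\ldots,\pi_n)$ of letters
$\pi_p=(c_p,v_p)$ with distinct values. It is identified with the monomial
matrix whose $p$-th column has the entry $\zeta^{c_p}$ in row $v_p$, where
$\zeta:=e^{2\pi i/r}$. Right multiplication by a reflection is one of the
following moves:
\begin{itemize}
\item[(i)] a {\em recoloring} at $p$, which replaces $c_p$ by another color;
\item[(ii)] a {\em swap} at $p<q$, which replaces $\pi_p$ and $\pi_q$ by
$(c_q+c,v_q)$ and $(c_p-c,v_p)$, respectively, for some $c\in\ZZ_r$.
\end{itemize}
These moves are the edges of the {\em reflection graph} on $G(r,n)$.
Its order and its degree are
\[
M_n:=r^n n! \qquad\text{and}\qquad
d_n:=\sum_{j=1}^n (rj-1)=r\binom{n+1}{2}-n .
\]
For $A\subseteq G(r,n)$ let $e(A)$ be the number of edges with both ends in
$A$, and write $e(A)=\ecol(A)+\esw(A)$ according to the two types of moves.
The number of edges leaving $A$ is
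\[
\partial(A)=d_n|A|-2e(A).
\]
Call $A$ {\em optimal} if it minimizes $\partial$, or equivalently maximizes
$e$, among the sets of its size.

A {\em fiber} at position $p$ is the set of all $\pi$ with a prescribed
letter $\pi_p$. It induces a copy of the reflection graph on $G(r,n-1)$.
In particular, this graph is an induced subgraph of the one on $G(r,n)$.

\begin{lemma}\label{t.fiber}
A vertex outside a fiber has exactly one neighbor in that fiber.
\end{lemma}

\begin{proof}
Let the fiber be given by the letter $(c,v)$ at position $p$. If $v_p=v$
then the only suitable move is a recoloring at $p$. Otherwise $v=v_q$ for a
unique $q\ne p$, and exactly one of the $r$ swaps of positions $p$ and $q$
puts the color $c$ at $p$.
\end{proof}

We also need the bottom of the spectrum. Let $\Delta$ be the Laplacian of the
graph, acting on functions on $G(r,n)$ with the standard inner product, so that
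$\partial(A)=\langle 1_A,\Delta 1_A\rangle$. The sum of all reflections is
central in the group algebra, hence $\Delta$ is a scalar on each isotypic
component. The computation of these scalars is standard; cf.~\cite{DS, Schoolfield}.

The irreducible representations $V_\lambda$ of $G(r,n)$ are indexed by tuples
$\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ of partitions whose sizes
$n_0,\ldots,n_{r-1}$ add up to $n$~\cite[Ch.~I, App.~B]{Macdonald}. The
representation $V_\lambda$ is induced from $\prod_j G(r,n_j)$, where the
$j$-th factor acts on the Specht module of shape $\lambda^j$, with a change of
one color by $c$ acting as $\zeta^{jc}$. The sum of the transpositions acts on
the Specht module of shape $\mu$ as the sum $\cont(\mu)$ of the contents of
its cells, and $\cont$ is increasing in dominance order~\cite{DS}.

Consider the following two families of representations:
\begin{itemize}
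\item[(a)] the $r-1$ linear characters with $\lambda^j=(n)$ for some $j\ne 0$;
\item[(b)] the representation with $\lambda^0=(n-1,1)$, and those with
$\lambda^0=(n-1)$ and $\lambda^j=(1)$ for some $j\ne 0$.
\end{itemize}

\begin{lemma}\label{t.spectrum}
The eigenvalue of $\Delta$ on every nontrivial $V_\lambda$ is at least $rn$.
If $n\ge 4$ and $V_\lambda$ is nontrivial and belongs to neither {\rm (a)} nor
{\rm (b)}, then it is at least $2r(n-1)$.
\end{lemma}

\begin{proof}
Compute on the inducing subspace, where the positions are divided into blocks
of sizes $n_0,\ldots,n_{r-1}$. The recolorings at $p$ add up to $r-1$ if $p$ is
in block $0$, and to $-1$ otherwise. The swaps at $p<q$ add up to $r$ times
the transposition $(p,q)$ if $p$ and $q$ are in one block, and to zero
otherwise. Hence the eigenvalue is $r\theta$, where
\[
\theta=(n-n_0)+\sum_{i<j}n_in_j+\sum_j\kappa(\lambda^j),
\qquad \kappa(\mu):=\binom{|\mu|}{2}-\cont(\mu).
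\]
For partitions of $k$, the values of $\kappa$ at $(k)$, $(k-1,1)$ and
$(k-2,2)$ are $0$, $k$ and $2k-2$. By dominance, $\kappa(\mu)\ge k$ for
$\mu\ne(k)$, and $\kappa(\mu)\ge 2k-2$ for $k\ge4$ and $\mu\ne(k),(k-1,1)$.

This proves both claims when only one $n_j$ is nonzero. Otherwise
$n-n_0\ge 1$ and $\sum_{i<j} n_in_j\ge n-1$, which proves the first claim.
For the second, if all $n_j\le n-2$ then $n-n_0\ge 2$ and
$\sum_{i<j} n_in_j\ge 2(n-2)$. If $n_j=n-1$ for some $j\ne0$ then
$n-n_0\ge n-1$. If $n_0=n-1$ and $\lambda^0\ne(n-1)$ then
$\kappa(\lambda^0)\ge n-1$. In each case $\theta\ge 2n-2$.
\end{proof}

\section{Lexicographic Segments}\label{s.lex}

For $\pi\in G(r,n)$ define the digits
\[
g_p(\pi):=r\cdot\#\{q<p\,:\,v_q>v_p\}+c_p\ \in\ \{0,\ldots,rp-1\}
\qquad(1\le p\le n),
\]
reading colors as integers between $0$ and $r-1$. Their sum is the flag
inversion number $\finv(\pi)$ of Foata and Han~\cite{FH}. Once
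$\pi_{p+1},\ldots,\pi_n$ are fixed, $g_p$ enumerates the $rp$ letters
available for position $p$. Therefore the {\em index}
$\sum_p g_p(\pi)M_{p-1}$ is a bijection from $G(r,n)$ onto
$\{0,\ldots,M_n-1\}$.

\begin{defn}
The {\em lexicographic segment} $L_N$ consists of the elements of index less
than $N$. Denote $F(N):=e(L_N)$.
\end{defn}

By Lemma~\ref{t.fiber}, the neighbors of $\pi$ whose last changed position is
$p$ have pairwise distinct digits $g_p$, and these exhaust the digits other
than $g_p(\pi)$. Thus $\pi$ has exactly $\finv(\pi)$ neighbors of smaller
index, and
\begin{equation}\label{e.F}
F(N)=\sum_{\pi\in L_N}\finv(\pi).
\end{equation}
This number does not depend on $n$. We shall compare it with the polynomials
\[
Q_m(N):=(d_m-1)N+\frac{N^2}{M_m}\qquad(m\ge 0).
\]
They satisfy
\begin{equation}\label{e.add}
Q_m(N+N')=Q_m(N)+Q_m(N')+\frac{2NN'}{M_m}
\end{equation}
and, since $d_m=d_{m-1}+rm-1$ and $M_m=rmM_{m-1}$,
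\begin{equation}\label{e.step}
Q_m(N)-Q_{m-1}(N)=(rm-1)\,N\left(1-\frac{N}{M_m}\right)\qquad(m\ge1).
\end{equation}

\begin{proposition}\label{t.lex}
For $0\le N\le M_{m+1}$,
\[
0\le Q_m(N)-2F(N)\le \frac{rmM_m}{4},
\]
and the first inequality is an equality if $M_m$ divides $N$.
\end{proposition}

\begin{proof}
Write $N=aM_m+s$ with $0\le s<M_m$. The mean of $\finv$ on $G(r,m)$ is
$d_m/2$. Sorting the terms of~(\ref{e.F}) by the digit $g_{m+1}$ therefore gives
\[
2F(N)=aM_m(d_m+a-1)+2as+2F(s)=Q_m(aM_m)+2as+2F(s).
\]
By~(\ref{e.add}), $Q_m(N)-2F(N)=Q_m(s)-2F(s)$. This vanishes when $s=0$,
which includes the case $m=0$. For $m\ge 1$, (\ref{e.step}) and induction show
that it is nonnegative and at most
$\frac14(rm-1)M_m+\frac14 r(m-1)M_{m-1}\le\frac14 rmM_m$.
\end{proof}

\section{The Isoperimetric Inequality}\label{s.main}

\begin{thm}\label{t.main}
For all $r,n\ge 1$, all $m\ge 0$ and every $A\subseteq G(r,n)$,
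\[
2e(A)\le Q_m(|A|).
\]
\end{thm}

For $m=0$ this says that the graph is simple. For $n=m+1$ it is the usual
spectral bound~\cite{AM}: by Lemma~\ref{t.spectrum},
\[
d_n|A|-2e(A)\ge rn\left(|A|-\frac{|A|^2}{M_n}\right),
\]
while $d_n-rn=d_m-1$ and $M_n=rnM_m$. The case $n\le m$ follows by embedding
$G(r,n)$ in $G(r,m+1)$.

For larger $n$ we combine two familiar devices: splitting a set along one
coordinate, as is done in product graphs~\cite{Harper, Lindsey}, and averaging
over the coordinates. If the first does not yield the bound then the set is
evenly spread, and this is what the second requires.

\subsection{A Minimal Counterexample}\ \\

Assume that Theorem~\ref{t.main} fails for some $r$. Among the counterexamples
$(n,m,A)$ choose one with $N:=|A|$ minimal and, subject to this, with $n$
minimal. Then $m\ge 1$ and $n\ge m+2$. Denote $M:=M_m$ and $\nu:=N/M$, so that
\begin{equation}\label{e.fail}
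\frac{2e(A)}{N}>d_m-1+\nu .
\end{equation}

A {\em section} of $A$ at $p$ is a nonempty intersection of $A$ with a fiber
at $p$. By the minimality of $n$, every section is a proper subset of $A$. By
the minimality of $N$, every proper subset $B$ of $A$ satisfies
\begin{equation}\label{e.ind}
2e(B)\le Q_j(|B|)\qquad(\forall j\ge 0).
\end{equation}
Let $T_p$ be the sum of $(|B|/M)^2$ over the sections $B$ at $p$, and let
$MR_p$ be the number of edges inside $A$ which are recolorings at $p$.

\begin{lemma}\label{t.spread}
For every position $p$:
\begin{itemize}
\item[(i)] each section at $p$ has fewer than $M$ elements;
\item[(ii)] $rm\,T_p<\nu^2$;
\item[(iii)] $rm\,T_p-2R_p<\left(1-\dfrac1n+\dfrac1{rm}\right)\nu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
List the sections at $p$ as $B_1,\ldots,B_\ell$, with $|B_i|=Mx_i$ and
$x_1\ge\cdots\ge x_\ell>0$. Let $y_i:=\sum_{j>i}x_j$. Let $s_i$ be the part of
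this sum which comes from sections whose letter has the same value as the
letter of $B_i$, and let $M\rho_i$ be the number of edges from $B_i$ to these
sections. Such edges are exactly the recolorings at $p$, so
$\sum_i\rho_i=R_p$. By Lemma~\ref{t.fiber}, $\rho_i\le s_i$, and at most
$M(y_i-s_i+\rho_i)$ edges join $B_i$ to $B_{i+1}\cup\cdots\cup B_\ell$.

For $1\le t\le \ell$, applying~(\ref{e.ind}) to $B_{t+1}\cup\cdots\cup B_\ell$ gives
\[
2e(A)\le\sum_{i\le t}2e(B_i)+Q_m(My_t)+2M\sum_{i\le t}(y_i-s_i+\rho_i),
\]
whereas, by~(\ref{e.add}),
\[
Q_m(N)=\sum_{i\le t}Q_m(Mx_i)+Q_m(My_t)+2M\sum_{i\le t}x_iy_i .
\]
Since $2e(A)>Q_m(N)$, it follows that
\begin{equation}\label{e.peel}
\sum_{i\le t}\left[\,2y_i(1-x_i)-2(s_i-\rho_i)
-\frac{Q_m(Mx_i)-2e(B_i)}{M}\,\right]>0 .
\end{equation}
For $t=1$ both subtracted terms are nonnegative. Hence $x_1<1$, proving (i).

By~(\ref{e.ind}) with $j=m-1$ and by~(\ref{e.step}), the last fraction
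in~(\ref{e.peel}) is at least $(rm-1)x_i(1-x_i)$. Thus all the partial sums
$h_1+\cdots+h_t$ of the numbers
\[
h_i:=(1-x_i)\bigl(2y_i-(rm-1)x_i\bigr)-2(s_i-\rho_i)
\]
are positive. The weights $u_i:=x_i/(1-x_i)$ are positive and weakly
decreasing. With $u_{\ell+1}:=0$, summation by parts gives
\[
\sum_i u_ih_i=\sum_{t}(u_t-u_{t+1})(h_1+\cdots+h_t)>0 .
\]
As $2\sum_i x_iy_i=\nu^2-T_p$ and $u_i\ge x_i$, this yields
\begin{equation}\label{e.abel}
\nu^2-rm\,T_p>2\sum_i u_i(s_i-\rho_i)\ge 2\sum_i x_i(s_i-\rho_i)\ge 0,
\end{equation}
proving (ii).

Finally, for $v\in[n]$ let $X_v$ be the sum of $x_i$ over the sections whose
letter has value $v$. By the Cauchy--Schwarz inequality and (ii),
\[
2\sum_i x_is_i=\sum_v X_v^2-T_p\ge\frac{\nu^2}{n}-\frac{\nu^2}{rm}.
\]
Also $\sum_i x_i\rho_i\le R_p$, by (i). Substitution in~(\ref{e.abel}) proves (iii).
\end{proof}

\subsection{Averaging over Positions}\ \\

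A swap inside $A$ lies in exactly $n-2$ sections, and a recoloring in exactly
$n-1$. By~(\ref{e.ind}), a section $B$ of size $Mx$ satisfies
\[
2e(B)\le Q_{m-1}(Mx)=M\left[(d_m-rm)x+rm\,x^2\right].
\]
Summing over the sections at all positions we obtain
\begin{equation}\label{e.average}
(n-2)\,\frac{2e(A)}{M}\le n(d_m-rm)\nu+\sum_{p=1}^n\left(rm\,T_p-2R_p\right).
\end{equation}

\begin{lemma}\label{t.reduce}
Necessarily $n=m+2$ and $r\ge 2$. Moreover, if $m\ge 2$ then
\[
\nu>\frac{2r(r+1)}{r+2}.
\]
\end{lemma}

\begin{proof}
Let $z:=\min(\nu,rm)$. By Lemma~\ref{t.spread}(i)--(ii), $rm\,T_p\le z\nu$.
Hence~(\ref{e.average}) implies
\[
\frac{2e(A)}{N}\le\left(1+\frac{2}{n-2}\right)(d_m-rm+z)
\le d_m-rm+\nu+\frac{2d_m}{n-2}.
\]
Comparison with~(\ref{e.fail}) shows that $2d_m/(n-2)>rm-1$. This is
impossible for $n\ge m+3$, since
\[
\frac{2d_m}{m+1}=rm-\frac{2m}{m+1}\le rm-1 .
\]
It is also impossible for $n=m+2$ and $r=1$, since then $2d_m/m=m-1$.

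Now put $n=m+2$ in~(\ref{e.average}), and use~(\ref{e.fail}) and
Lemma~\ref{t.spread}(iii). After division by $\nu$,
\[
m(d_m-1+\nu)<(m+2)(d_m-rm)+\left(m+1+\frac{m+2}{rm}\right)\nu .
\]
Since $2d_m=rm(m+1)-2m$, this simplifies to
\[
m(r+1)<\left(1+\frac{m+2}{rm}\right)\nu .
\]
For $m\ge2$ the left side is at least $2(r+1)$ and the right side is at most
$(1+2/r)\nu$.
\end{proof}

\subsection{The Case $n=m+2$}\ \\

The next lemma bounds $\nu$ from the other side. Its point is that an evenly
spread set has little weight on the representations (a) and (b).

\begin{lemma}\label{t.upper}
If $m\ge 2$ then
\[
\nu<\frac{6r(r-1)}{5r-6}.
\]
\end{lemma}

\begin{proof}
Here $n=m+2\ge4$ and $r\ge2$. Let $Mw_0$, $Mw_a$ and $Mw_b$ be the squared
norms of the projections of $1_A$ onto the constants, onto the isotypic
components of family (a), and onto those of family (b). Since
$M_n=r^2n(n-1)M$,
\[
w_0=\frac{\nu^2}{r^2n(n-1)} .
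\]
The values of a linear character have absolute value $1$, so
$w_a\le(r-1)w_0$.

Let $E_p$ be the orthogonal projection onto the functions which are constant on
the fibers at $p$. It is the average over the subgroup $K_p\cong G(r,n-1)$
which fixes the $p$-th basis vector. Conjugation permutes these subgroups, so
$\sum_pE_p$ is central. By taking traces, it acts on an irreducible
representation $V$ as the nonnegative scalar $n\dim V^{K_n}/\dim V$. This
scalar is $n$ for the trivial representation. It is at least $1$ in family (b),
whose members have dimension at most $n$ and contain a nonzero $K_n$-fixed
vector. As $M_{n-1}=r(n-1)M$, Lemma~\ref{t.spread}(ii) gives
\[
nw_0+w_b\le\frac1M\sum_p\|E_p1_A\|^2=\sum_p\frac{T_p}{r(n-1)}
\le\frac{n\nu^2}{r^2m(n-1)},
\]
that is,
\[
w_b\le\frac{2\nu^2}{r^2m(n-1)} .
\]

By Lemma~\ref{t.spectrum}, and since $2r(n-1)-rn=rm$,
\[
\frac{\partial(A)}{M}\ge 2r(n-1)(\nu-w_0)-rm(w_a+w_b)
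\ge 2r(n-1)\nu-\varepsilon\nu^2,
\]
where
\[
\varepsilon:=\frac{2}{rn}+\frac{m(r-1)}{rn(n-1)}+\frac{2}{r(n-1)}
=\frac{m}{(m+1)(m+2)}+\frac{3}{r(m+1)}\le\frac16+\frac1r .
\]
Now $d_n=d_m+r(2n-1)-2$, and therefore
\[
\frac{2e(A)}{N}=d_n-\frac{\partial(A)}{N}\le d_m+r-2+\varepsilon\nu .
\]
Comparison with~(\ref{e.fail}) gives $(1-\varepsilon)\nu<r-1$. The claim
follows, since $1-\varepsilon\ge(5r-6)/(6r)>0$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t.main}.}
By Lemma~\ref{t.reduce}, the minimal counterexample has $n=m+2$ and $r\ge2$.
If $m\ge 2$ then Lemmas~\ref{t.reduce} and~\ref{t.upper} imply
\[
(r+1)(5r-6)<3(r-1)(r+2),
\]
namely $2r(r-2)<0$, a contradiction.

Thus $m=1$, $n=3$, $M=r$ and $d_m-1=r-2$. If $r=2$ then every reflection has
determinant $-1$. The graph is then bipartite, and $2e(A)\le N^2/2=Q_1(N)$,
again a contradiction.

Assume that $r\ge 3$. We claim that every $B\subseteq G(r,2)$ satisfies
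\begin{equation}\label{e.rank2}
2\ecol(B)+4\esw(B)\le|B|^2 .
\end{equation}
Indeed, divide $B$ into parts $B^c$ $(c\in\ZZ_r)$ according to the sum of the
two colors. A swap stays within a part and changes the underlying permutation.
The swaps in each part thus form a bipartite graph, and
$4\esw(B)\le\sum_c|B^c|^2$. A recoloring joins two different parts, so
$2\ecol(B)\le|B|^2-\sum_c|B^c|^2$. This proves~(\ref{e.rank2}).

Sum~(\ref{e.rank2}) over the sections of $A$ at all three positions. Each
recoloring lies in two sections and each swap in one, so
\[
4e(A)\le r^2(T_1+T_2+T_3).
\]
By Lemma~\ref{t.spread}, every section has at most $r-1$ elements and
$rT_p<\nu^2$. Hence $rT_p\le\nu\min(\nu,r-1)$. As $N=r\nu$ and $r\ge3$,
\[
\frac{2e(A)}{N}\le\frac32\min(\nu,r-1)\le\nu+\frac{r-1}{2}\le\nu+r-2 .
\]
This contradicts~(\ref{e.fail}), and the theorem follows.
\qed

\section{Optimal Sets}\label{s.optimal}

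Theorem~\ref{t.main} and Proposition~\ref{t.lex} combine to give the following.

\begin{corollary}\label{t.exact}
Let $0\le m<n$ and $1\le a\le r(m+1)$. The lexicographic segment of size
$a\,r^mm!$ is optimal in $G(r,n)$. Explicitly,
\[
\min_{|A|=a\,r^mm!}\partial(A)=a\,r^mm!\,(d_n-d_m-a+1).
\]
\end{corollary}

\begin{corollary}\label{t.all}
If $A\subseteq G(r,n)$ and $M_m\le|A|\le M_{m+1}$ then
\[
e(A)\le F(|A|)+\frac{rmM_m}{8}.
\]
In particular $e(A)\le(1+O(1/m))\,F(|A|)$ as $m\to\infty$, uniformly in $r$
and $n$.
\end{corollary}

\begin{proof}
Only the last statement needs a comment. In this range
$Q_m(|A|)\ge d_mM_m$, so $2F(|A|)\ge(d_m-rm/4)M_m$ by
Proposition~\ref{t.lex}; and $d_m\ge r\binom m2$.
\end{proof}

We turn to the other optimal sets. For $1\le k\le n$ and
$\emptyset\ne I\subseteq\ZZ_r$ let
\[
C_{k,I}:=\{\pi\in G(r,k)\,:\,c_1+\cdots+c_k\in I\},
\]
viewed as a subset of $G(r,n)$. If $p$ divides $r$ and $I=p\ZZ_r$, this is the
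complex reflection group $G(r,p,k)$.

\begin{proposition}\label{t.subgroups}
Every set $C_{k,I}$ is optimal in $G(r,n)$.
\end{proposition}

\begin{proof}
Let $m:=k-1$, so that $|C_{k,I}|=k|I|M_m$. All the $r\binom k2$ swaps in
$G(r,k)$ preserve the sum of the colors, and at each of the $k$ positions
exactly $|I|-1$ recolorings keep it in $I$. Thus $C_{k,I}$ induces a regular
graph of degree
\[
r\binom k2+k(|I|-1)=d_m-1+k|I|,
\]
and it attains equality in Theorem~\ref{t.main}.
\end{proof}

The reflections of $G(r,p,n)$ are the reflections of $G(r,n)$ which belong to
it. Its reflection graph is therefore an induced subgraph of the one on
$G(r,n)$, and we conclude:

\begin{corollary}\label{t.grpn}
For every divisor $p$ of $r$ and all $1\le k\le n$, the subgroup $G(r,p,k)$ has
the smallest edge boundary among all subsets of its size in the reflection
graph of $G(r,p,n)$.
\end{corollary}

For instance, let $2\le k\le n$. At least $(n^2-k^2)\,2^kk!$ edges leave any
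set of $2^kk!$ elements of $B_n$, and at least
$\bigl(n(n-1)-k(k-1)\bigr)2^{k-1}k!$ edges leave any set of $2^{k-1}k!$
elements of $D_n$. Both bounds are attained.

\section{Final Remarks and Open Problems}\label{s.final}

Corollary~\ref{t.all} leaves a gap at the sizes not covered by
Corollary~\ref{t.exact}.

\begin{problem}
Is $L_N$ optimal in $G(r,n)$ for every $N$?
\end{problem}

For $r=1$ this is the conjecture of Ben Efraim. For $r\ge2$ a proof will have
to accommodate the sets $C_{n,I}$. These are optimal, although for $n\ge 2$
they meet all the fibers equally.

\medskip

For $p>1$, Theorem~\ref{t.main} bounds the number of edges in every subset of
$G(r,p,n)$, but we have shown it to be sharp there only at the orders of the
subgroups $G(r,p,k)$.

\begin{problem}
Find the optimal subsets of $G(r,p,n)$, and in particular of $D_n$, whose size
lies between the orders of two consecutive subgroups $G(r,p,k)$.
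\end{problem}

\begin{thebibliography}{99}

\bibitem{AM}
N.\ Alon and V.\ D.\ Milman,
{\it $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators},
J.\ Combin.\ Theory Ser.\ B~{\bf 38} (1985), 73--88.

\bibitem{DS}
P.\ Diaconis and M.\ Shahshahani,
{\it Generating a random permutation with random transpositions},
Z.\ Wahrsch.\ Verw.\ Gebiete~{\bf 57} (1981), 159--179.

\bibitem{EFF1}
D.\ Ellis, Y.\ Filmus and E.\ Friedgut,
{\it A quasi-stability result for dictatorships in $S_n$},
Combinatorica~{\bf 35} (2015), 573--618.

\bibitem{EFF2}
D.\ Ellis, Y.\ Filmus and E.\ Friedgut,
{\it Low-degree Boolean functions on $S_n$, with an application to isoperimetry},
Forum Math.\ Sigma~{\bf 5} (2017), e23.

\bibitem{FH}
D.\ Foata and G.-N.\ Han,
{\it Signed words and permutations. I. A fundamental transformation},
Proc.\ Amer.\ Math.\ Soc.~{\bf 135} (2007), 31--40.

\bibitem{Harper}
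L.\ H.\ Harper,
{\it Optimal assignments of numbers to vertices},
J.\ Soc.\ Indust.\ Appl.\ Math.~{\bf 12} (1964), 131--135.

\bibitem{Lindsey}
J.\ H.\ Lindsey II,
{\it Assignment of numbers to vertices},
Amer.\ Math.\ Monthly~{\bf 71} (1964), 508--516.

\bibitem{Macdonald}
I.\ G.\ Macdonald,
Symmetric Functions and Hall Polynomials, second edition,
Oxford University Press, 1995.

\bibitem{Schoolfield}
C.\ H.\ Schoolfield, Jr.,
{\it Random walks on wreath products of groups},
J.\ Theoret.\ Probab.~{\bf 15} (2002), 667--693.

\end{thebibliography}
\end{document}
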